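\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\OC}{\overline{\mathcal{O}}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Pb}{\mathrm{P}_{\beta}}
\newcommand{\Cu}{\mathrm{C}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
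\DeclareMathOperator{\supp}{supp}

\title[Topological Wiener-Wintner theorems]{The topological Wiener-Wintner theorem beyond minimal $\Z$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutman and Lian showed that the $k$-step nilsequence Wiener-Wintner averages of a minimal homeomorphism converge everywhere exactly when it is uniquely ergodic and its measurable and topological maximal $k$-step pronilfactors agree. We prove this equivalence for every amenable group and, with random walk averages, for every countable group. The weights may come from any class of strictly ergodic systems closed under factors and joinings, and convergence on a nonmeagre set is enough. For convergence that is uniform over translates we remove minimality and give a criterion for each function separately. For Ces\`aro convergence minimality cannot be removed: without it the property is not even Borel. We also obtain a criterion for a single weight system, a necessary and sufficient condition for polynomial phases, and the cubespace characterization for all countable abelian groups.
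\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A strictly ergodic homeomorphism $(X,\mu,T)$ has two maximal $k$-step pronilfactors: the measurable one $Z_k(X)$ of \cite{HK05} and the topological one $W_k(X)$ of \cite{HKM}. The second is a measurable factor of the first. Gutman and Lian \cite{GL} call the system \emph{CF-Nil$(k)$} when the two agree.

This property governs everywhere convergence of the averages
\begin{equation}\label{eq:Z}
\frac1N\sum_{n=1}^N a(n)f(T^nx).
\end{equation}
Convergence off a null set independent of $a$ was proved by Wiener and Wintner \cite{WW} for characters $a$, by Lesigne \cite{Les} for polynomial phases and by Host and Kra \cite{HK09} for nilsequences. For continuous $f$ and characters, Robinson \cite{Rob} related convergence at every point to the continuity of eigenfunctions; see \cite{Len,Sch} for other groups and semigroups. The main theorem of \cite{GL} says that a \emph{minimal} $(X,T)$ is CF-Nil$(k)$ if and only if \eqref{eq:Z} converges for all $k$-step nilsequences $a$, all $f\in C(X)$ and all $x\in X$.

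Sufficiency of the condition comes from \cite{HK09}. It is also known for uniquely ergodic systems \cite{EZK} and for $\Z^d$-actions \cite{FH,OW}, and Ackelsberg, Jamneshan and Shalom \cite{AJS} recently proved a Wiener-Wintner theorem with weights of order $k$ for all countable abelian groups. Necessity for $k\ge2$ appears to be known only in the setting of \cite{GL}, where it is proved by induction along the Host-Kra tower. We give a different proof, which uses no nilpotent structure and applies in the following setting.

Let $G$ be a locally compact second countable group. A \emph{system} is a compact metric space with a continuous action of $G$. Fix Borel probability measures $(\beta_N)$ on $G$ of one of two types.
\begin{itemize}
\item[(A)] $\|\delta_t*\beta_N-\beta_N\|\to0$ for every $t\in G$. Any left F{\o}lner sequence in an amenable group gives an example. Here \emph{stationary} means $G$-invariant.
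\item[(R)] $G$ is countable and $\beta_N=\frac1N\sum_{n=1}^N\rho^{*n}$, where the support of the probability measure $\rho$ generates $G$ as a semigroup. Here a measure $\mu$ is \emph{stationary} if $\rho*\mu=\mu$.
\end{itemize}

Call a nonempty class $\CC$ of strictly ergodic systems \emph{admissible} if it is closed under topological factors and contains every orbit closure in a finite or countable product of its members. A \emph{$\CC$-weight} is a function $a(g)=h(gz)$ with $Z\in\CC$, $z\in Z$ and $h\in C(Z)$. The $k$-step nilsequences on any group, the almost periodic functions on any group, and the weights of order $k$ of \cite{AJS} all arise in this way (Subsection \ref{sub:classes}).

A system $X$ with a dense orbit has a maximal topological factor $\pi:X\to W$ in $\CC$, whose $\sigma$-algebra we denote by $\WW$. Each ergodic stationary measure $\mu$ has a maximal measurable factor in $\CC$, with $\sigma$-algebra $\ZZ(\mu)\supset\WW$. We say that $X$ is \emph{CF-$\CC$} if it has a unique stationary measure $\mu$ and $\ZZ(\mu)=\WW$ modulo $\mu$. A point $x$ is \emph{good} if
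\[
\lim_{N\to\infty}\int a(g)f(gx)\,d\beta_N(g)
\]
exists for every $\CC$-weight $a$ and every $f\in C(X)$. Our first result is the following.

\begin{them}\label{A}
Let $\CC$ be admissible and let $X$ be a minimal system. The following are equivalent:
\begin{enumerate}[\upshape(I).]
\item $X$ is CF-$\CC$.
\item Every point of $X$ is good.
\item The set of good points is not meagre.
\end{enumerate}
\end{them}

The theorem of \cite{GL} is the equivalence of (I) and (II) for $G=\Z$, Ces\`aro averages and $k$-step pronilsystems. In that case (III) adds that the good points of a minimal system which is not CF-Nil$(k)$ form a meagre set, although by \cite{HK09} they have full measure.

The second result removes minimality and treats one function at a time. A bounded continuous function $b$ on $G$ has \emph{uniform mean} $L$ if $\int b(gt)\,d\beta_N(g)\to L$ uniformly in $t\in G$. For F{\o}lner averages this amounts to convergence along all left F{\o}lner sequences.

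\begin{them}\label{B}
Let $\CC$ be admissible, let $X$ be a system in which $x_0$ has a dense orbit, and let $f\in C(X)$. The following are equivalent:
\begin{enumerate}[\upshape(I).]
\item There is a bounded Borel function $F$ on $W$ such that $\E_\mu(f|\ZZ(\mu))=F\circ\pi$ for every ergodic stationary measure $\mu$ on $X$.
\item For every $\CC$-weight $a$, the function $g\mapsto a(g)f(gx_0)$ has a uniform mean.
\end{enumerate}
In particular, $X$ is CF-$\CC$ if and only if {\upshape(II)} holds for all $f\in C(X)$.
\end{them}

On passing to orbit closures, this applies to any point of any system. For nilsequences on $\Z$ and $\Z^d$, sequences with property (II) are described in \cite[Theorem 2.19]{HK09} and \cite[Theorem 3.9]{FH} through approximation by nilsequences in a uniformity seminorm. The additional content of Theorem \ref{B} in that case is that the structured part comes from a \emph{topological} factor of $X$ itself.

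It is natural to hope that minimality could simply be deleted from the theorem of \cite{GL}. This fails in a strong sense: among transitive uniquely ergodic subshifts, everywhere convergence of \eqref{eq:Z} is not a Borel property (Theorem \ref{thm:nonborel}).

Next we fix the weight system and let the function vary.

\begin{them}\label{C}
Let $X$ be a minimal system with a unique stationary measure. Let $Z$ belong to some admissible class and let $h\in C(Z)$. The following are equivalent:
\begin{enumerate}[\upshape(I).]
\item For every ergodic stationary measure $\lambda$ on $X\times Z$, the function $\E_\lambda(h|X)$ has a continuous version.
\item $\int h(gz)f(gx)\,d\beta_N(g)$ converges for all $f\in C(X)$, $x\in X$ and $z\in Z$.
\end{enumerate}
\end{them}

When $h$ is a character of a rotation, $\E_\lambda(h|X)$ is an eigenfunction or zero, and (I) is the classical condition. A single point $z$ does not suffice in (II) (Proposition \ref{prop:single}).

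Theorem \ref{C} settles the case of polynomial phases. Write $e(t)=e^{2\pi it}$ and $\Delta_mu=(u\circ T^m)\bar u$.

\begin{them}\label{D}
Let $(X,T)$ be a minimal homeomorphism and $k\ge1$. The following are equivalent:
\begin{enumerate}[\upshape(I).]
\item $(X,T)$ is uniquely ergodic and, for every $m\ge1$, every measurable $u:X\to\Sone$ with $\Delta_m^{k+1}u=1$ a.e.\ has a continuous version.
\item $\frac1N\sum_{n=1}^Ne(p(n))f(T^nx)$ converges for all real polynomials $p$ of degree at most $k$, all $f\in C(X)$ and all $x\in X$.
\end{enumerate}
\end{them}

Fan \cite{Fan} proved a topological polynomial Wiener-Wintner theorem assuming that all powers of $T$ are strictly ergodic and that the quasi-eigenfunctions of $T$ are continuous. Theorem \ref{D} needs no assumption on the ergodicity of the powers and includes the converse. For the role of total ergodicity in the measurable theory see \cite{Fra}.

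Finally, we extend the cubespace characterization of \cite{GL}, one direction of which is due to Huang, Shao and Ye \cite{HSY}, from $\Z$ to all countable abelian groups. Let $\Ord_k$ be the class of minimal systems of order at most $k$. For this class $\ZZ(\mu)$ is the $k$-th Host-Kra factor.

\begin{them}\label{E}
Let $G$ be countable and abelian, let $(\beta_N)$ be of type {\upshape(A)}, and let $k\ge1$. For a minimal system $X$ the following are equivalent:
\begin{enumerate}[\upshape(I).]
\item $X$ is CF-$\Ord_k$.
\item The dynamical cubespace $\Cu^{k+1}(X)$ is uniquely ergodic under the Host-Kra cube group $\HK^{k+1}$.
\end{enumerate}
\end{them}

\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} contains background, examples of admissible classes and the construction of the maximal factors. Section \ref{sec:maps} establishes the continuity properties of admissible classes. Theorem \ref{E} is proved in Section \ref{sec:cubes}, Theorems \ref{A}, \ref{B} and \ref{C} in Section \ref{sec:WW}, and Theorem \ref{D} in Section \ref{sec:poly}. Section \ref{sec:ex} gives the counterexamples.

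\section{Preliminaries.}\label{sec:prelim}

\subsection{Dynamical systems.}
The orbit closure of $x$ is $\OC(x)$, and products carry the diagonal action. The space $\Prob(X)$ of Borel probability measures on a system $X$ is again a system, and $\Pb(X)$ is the set of stationary measures. We write $\tau(h)=\int h\,d\tau$. A system $Z$ is \textbf{strictly ergodic} if it is minimal and has exactly one $G$-invariant probability measure, denoted $m_Z$.

Fix a countable dense subgroup $G_0$ of $G$. For $\mu\in\Pb(X)$, a \textbf{measurable equivariant map} from $(X,\mu)$ to a system is a Borel map $\phi$ with $\phi(gx)=g\phi(x)$ a.e.\ for each $g\in G_0$. A measure, a continuous map or a closed algebra of continuous functions which is invariant (or equivariant) under $G_0$ is so under $G$.

\subsection{Averages and stationary measures.}
For a system $Y$ and $F\in C(Y)$ put $A_NF(y)=\int F(gy)\,d\beta_N(g)$. The following facts are standard; for type (R) see \cite[Chapter 2]{BQ}.
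\begin{itemize}
\item[(S1)] The compact convex set $\Pb(Y)$ contains all limit points of sequences $\beta_N*\delta_{y_N}$. Its members are quasi-invariant, and are integrals of extreme points, which are called \textbf{ergodic}. A stationary measure is ergodic if and only if all a.e.\ $G_0$-invariant functions are a.e.\ constant. Thus measurable equivariant maps preserve ergodicity.
\item[(S2)] If $\lambda$ is ergodic, then $\supp\lambda=\OC(y)$ for $\lambda$-a.e.\ $y$.
\item[(S3)] If $\lambda$ is ergodic, then $A_NF\to\lambda(F)$ in $L^2(\lambda)$.
\end{itemize}
The next lemma is classical for $G=\Z$.

\begin{lem}\label{lem:mean}
Let $Y$ be a system and $F\in C(Y)$.
\begin{enumerate}[\upshape(1)]
\item The function $g\mapsto F(gy)$ has uniform mean $L$ if and only if $\lambda(F)=L$ for all $\lambda\in\Pb(\OC(y))$.
\item If $Y$ is minimal and $A_NF$ converges on a nonmeagre set, then $\lambda(F)$ is the same for all $\lambda\in\Pb(Y)$.
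\end{enumerate}
\end{lem}

\begin{proof}
(1) Having uniform mean $L$ means that $A_NF\to L$ uniformly on $\OC(y)$. One direction follows from $\lambda(A_NF)=\lambda(F)$ and the other from (S1).

(2) Let $\varepsilon>0$. The set of convergence is covered by countably many closed sets of the form $\{y:|A_NF(y)-c|\le\varepsilon\text{ for all }N\ge M\}$. One of them has nonempty interior. Every ergodic $\lambda$ has full support, so (S3) gives $|\lambda(F)-c|\le\varepsilon$, with $c$ independent of $\lambda$.
\end{proof}

\subsection{Distal systems.}
We use three classical results, valid for any acting group.
\begin{itemize}
\item[(D1)] A system $Z$ is distal if and only if its Ellis semigroup is a group, if and only if all orbit closures in $Z\times Z$ are minimal. If $X$ is minimal and $Z$ is distal, then every orbit closure in $X\times Z$ is minimal and is a distal extension of $X$. See \cite{Aus}.
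\item[(D2)] A distal extension $q:Y\to X$ of minimal systems is open and has a \textbf{relatively invariant measure} (RIM), that is, a continuous equivariant map $x\mapsto\sigma_x\in\Prob(Y)$ with $\sigma_x(q^{-1}x)=1$. See \cite{Aus,Gla75}. If $Y\subset X\times Z$, we regard $\sigma_x$ as a measure on $Z$. Then $\int\delta_x\times\sigma_x\,d\mu\in\Pb(Y)$ for every $\mu\in\Pb(X)$.
\item[(D3)] A minimal distal system is the top of a countable tower $(Z_\xi)$ which starts from a point, is an inverse limit at limit ordinals, and has isometric steps $Z_{\xi+1}\to Z_\xi$. For such a step there is a continuous invariant metric $d$ along the fibres, which makes them isometric to one compact homogeneous metric space. The isometry-invariant probability measure $\omega_z$ on the fibre over $z$ is continuous and equivariant in $z$. See \cite{Fur63}.
\end{itemize}

\begin{lem}\label{lem:cat}
Let $q:Y\to X$ be an open continuous surjection of compact metric spaces and $B\subset X$. If $q^{-1}B$ is meagre, then so is $B$.
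\end{lem}

\begin{proof}
Cover $q^{-1}B$ by closed nowhere dense sets $K_n$ and let $(U_i)$ be a countable base of $Y$. For $x\in B$, Baire's theorem in $q^{-1}x$ gives $n,i$ with $x\in q(U_i)\setminus q(U_i\setminus K_n)$. This set is nowhere dense, because $q(U_i\setminus K_n)$ is open and is dense in $q(U_i)$.
\end{proof}

For a measure $\lambda$ on $X\times Z$ with first marginal $\mu$, we write its disintegration as $\lambda=\int\delta_x\times\lambda_x\,d\mu(x)$. The following is a relative form of Furstenberg's theorem that distal actions are stiff \cite{Fur98}.

\begin{lem}\label{lem:stiff}
Let $X$ be a system, $Z$ a minimal distal system and $\lambda\in\Pb(X\times Z)$. Then $x\mapsto\lambda_x$ is a measurable equivariant map. In particular, stationary measures on $Z$ are invariant.
\end{lem}

\begin{proof}
For type (A) this is uniqueness of disintegration, so assume type (R). Let $r_g=d(g\mu)/d\mu$. Then $r_g>0$ and $\sum_g\rho(g)r_g=1$ a.e. The assertion is equivalent to $g\lambda=r_g\lambda$ for all $g$. We prove this identity for the image $\lambda^\xi$ of $\lambda$ on $X\times Z_\xi$, by induction along the tower (D3). It is trivial at the bottom and passes to inverse limits.

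Suppose it holds for $\xi$. Disintegrate $\lambda^{\xi+1}$ over $\lambda^\xi$ into measures $\tau_y$, $y=(x,z)$, carried by the fibre of $Z_{\xi+1}$ over $z$. Stationarity gives
\begin{equation}\label{eq:convex}
\tau_y=\sum_g\rho(g)r_g(x)\,g\tau_{g^{-1}y}\qquad\text{for $\lambda^\xi$-a.e.\ }y.
\end{equation}
For $j\in\N$ and a probability measure $\tau$ on the fibre over $z$, put
\[
K_j\tau(w)=\int\max\{0,1-j\,d(w,w')\}\,d\tau(w'),\qquad
\Psi_j(\tau)=\int(K_j\tau)^2\,d\omega_z .
\]
Then $\Psi_j(g\tau)=\Psi_j(\tau)$, so \eqref{eq:convex} and convexity give
\[
\Psi_j(\tau_y)\le\sum_g\rho(g)r_g(x)\Psi_j(\tau_{g^{-1}y}).
\]
Both sides have the same $\lambda^\xi$-integral, since $r_g\lambda^\xi=g\lambda^\xi$. Hence equality holds a.e. Strict convexity of the squared $L^2$-norm yields $K_j(g\tau_{g^{-1}y})=K_j\tau_y$ for all $j$ and all $g\in\supp\rho$. By homogeneity $K_j\omega_z$ is a positive constant $c_j$, and $c_j^{-1}(K_j\tau)\,\omega_z\to\tau$ weakly. Thus $g\tau_{g^{-1}y}=\tau_y$ a.e.\ for $g\in\supp\rho$, and then for all $g\in G$. This gives $g\lambda^{\xi+1}=r_g\lambda^{\xi+1}$.
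\end{proof}

\subsection{Admissible classes.}\label{sub:classes}
By (D1), every member $Z$ of an admissible class is distal. So $\Pb(Z)=\{m_Z\}$ by Lemma \ref{lem:stiff}.

Let $\mathcal S$ be a nonempty class of systems, closed under finite products, in which all orbit closures are strictly ergodic. Then the factors of orbit closures in countable products of members of $\mathcal S$ form an admissible class. Indeed, these orbit closures are inverse limits of strictly ergodic distal systems, and their factors are strictly ergodic because invariant measures lift by (D2). The two closure properties are immediate.

\begin{exa}
Take for $\mathcal S$ the $k$-step nilsystems $L/\Gamma$. Here $L$ is a compactly generated $k$-step nilpotent Lie group, $\Gamma$ is discrete and cocompact, and $G$ acts through a continuous homomorphism $G\to L$. The closure of the image of $G$ has a dense finitely generated subgroup, so orbit closures are strictly ergodic by \cite[Section 2]{Lei}. We denote the resulting class by $\Nil_k$. Its weights are the $k$-step nilsequences on $G$.

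For $G=\Z$ the class consists of the minimal $k$-step pronilsystems \cite{HKM}. For minimal $X$, CF-$\Nil_k$ is then the property CF-Nil$(k)$. The definition in \cite{GL} only asks for an abstract isomorphism of the two factors, but the coalescence theorem proved there shows that this forces equality of the $\sigma$-algebras.
\end{exa}

\begin{exa}
The minimal equicontinuous systems form an admissible class. Its weights are the almost periodic functions on $G$.
\end{exa}

\begin{exa}\label{exa:ord}
Let $G$ be countable and abelian, and write $X^{[n]}=X^{\{0,1\}^n}$. The \textbf{Host-Kra cube group} $\HK^n\le G^{[n]}$ is generated by the elements which equal some $g\in G$ on a hyperface of $\{0,1\}^n$ and are trivial elsewhere. For minimal $X$, the \textbf{dynamical cubespace} $\Cu^n(X)$ is the $\HK^n$-orbit closure of any point $(x,\dots,x)$. The system has \textbf{order at most $k$} if $(x,\dots,x,y)\in\Cu^{k+1}(X)$ implies $x=y$.

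Such systems are distal and their class $\Ord_k$ is closed under factors \cite{GGY}. It is closed under orbit closures in products, because coordinate projections send cubes to cubes. Its members are uniquely ergodic by the main dynamical theorem of \cite{AJS}. Hence $\Ord_k$ is admissible.
\end{exa}

\subsection{Maximal factors.}
From now on $\CC$ is admissible. Let $X$ have a dense orbit. Since $C(X)$ is separable, countably many factor maps from $X$ onto members of $\CC$ separate all pairs of points that any such map separates. The image of their product is an orbit closure. This defines $\pi:X\to W\in\CC$, through which every factor map onto a member of $\CC$ factors.

Let $\mu\in\Pb(X)$ be ergodic. Let $\ZZ(\mu)$ be generated, modulo $\mu$, by all measurable equivariant maps to members of $\CC$. Countably many of them suffice. Their product sends $\mu$ to an ergodic measure, whose support $Z(\mu)$ lies in $\CC$ by (S2). Thus $\ZZ(\mu)$ is generated by a single map $\theta_\mu:X\to Z(\mu)$, which sends $\mu$ to $m_{Z(\mu)}$.

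\section{Continuity of equivariant maps.}\label{sec:maps}

In this section we show that inside an admissible class measurable objects are topological. For pronilsystems, compare \cite[Chapter 13]{HK18} and \cite[Section 7]{VJ}; the latter also argues through distal uniquely ergodic joinings.

\begin{prop}\label{prop:cont}
Let $V,Z\in\CC$. Every measurable equivariant map $\phi:(V,m_V)\to\Prob(Z)$ agrees a.e.\ with a continuous equivariant map.
\end{prop}

\begin{proof}
The measure $\lambda=\int\delta_v\times\phi(v)\,dm_V$ is invariant. Let $\lambda=\int\kappa\,dP(\kappa)$ be an ergodic decomposition. The support of each $\kappa$ lies in $\CC$ by (S2), and has a RIM $\sigma^\kappa$ over $V$. Unique ergodicity of the support gives $\kappa=\int\delta_v\times\sigma^\kappa_v\,dm_V$. For $h\in C(Z)$ and the balls $B_n$ of radius $1/n$ about $v$,
\[
\sigma_v^\kappa(h)=\lim_n\kappa(1_{B_n}\otimes h)/m_V(B_n).
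\]
So $\sigma_v^\kappa(h)$ is Borel in $\kappa$ and continuous in $v$. The map $v\mapsto\int\sigma^\kappa_v\,dP(\kappa)$ is equivariant, and it is continuous by dominated convergence. It disintegrates $\lambda$, so it equals $\phi$ a.e.
\end{proof}

\begin{cor}\label{cor:factor}
If $Z\in\CC$, then every $G_0$-invariant $\sigma$-algebra $\mathcal B$ of Borel subsets of $Z$ is, modulo $m_Z$, the $\sigma$-algebra of a topological factor.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:cont} to the conditional measures of $m_Z$ given $\mathcal B$. It shows that $\E(h|\mathcal B)$ has a continuous version for every $h\in C(Z)$. The continuous functions which are $\mathcal B$-measurable modulo $m_Z$ are therefore dense in $L^2(\mathcal B)$. They form a closed invariant unital $*$-subalgebra of $C(Z)$, whose spectrum is the required factor.
\end{proof}

The next proof uses a familiar device from the theory of quasifactors (see \cite{Gla03}): a measure is recovered from an infinite independent sample.

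\begin{prop}\label{prop:char}
Let $X$ be a system, $Z\in\CC$, and $\lambda\in\Pb(X\times Z)$ ergodic with first marginal $\mu$. Let $\nu$ be the image of $\mu$ under $x\mapsto\lambda_x$. Then $\supp\nu\in\CC$. In particular, $x\mapsto\lambda_x$ is $\ZZ(\mu)$-measurable.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stiff}, $\nu$ is an ergodic stationary measure on $\Prob(Z)$. The measure $\int\delta_\tau\times\tau^{\N}\,d\nu(\tau)$ on $\Prob(Z)\times Z^\N$ is stationary. By the strong law of large numbers it is carried by the set where
\[
\tau=\phi(z_1,z_2,\dots):=\lim_n\frac1n\sum_{i=1}^n\delta_{z_i}.
\]
Some ergodic component is carried by this set and has first marginal $\nu$. By (S2) its second marginal is $m_V$ for an orbit closure $V\subset Z^\N$, and $V\in\CC$. Now $\phi:(V,m_V)\to\Prob(Z)$ is a measurable equivariant map with $\phi_*m_V=\nu$. Its continuous version maps $V$ onto $\supp\nu$, so $\supp\nu\in\CC$.
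\end{proof}

\section{Cubespace characterization for abelian groups.}\label{sec:cubes}

In this section we prove Theorem \ref{E}. So $G$ is countable and abelian, $\CC=\Ord_k$, and all functions are real valued. The later sections do not depend on this one.

We use the Host-Kra measures $\mu^{[n]}$ and seminorms $\sn{\cdot}_n$ of an ergodic measure $\mu$ on a minimal system $X$; see \cite{HK05}, and \cite[Section 2]{AJS} for abelian groups. The measure $\mu^{[n]}$ is $\HK^n$-invariant, has marginals $\mu$, is carried by $\Cu^n(X)$, and is compatible with measurable factor maps. One has $\sn{f}_n^{2^n}=\mu^{[n]}(\bigotimes_vf)$, $\sn{f}_1=|\mu(f)|$ and
\[
\sn{f}_{n+1}^{2^{n+1}}=\lim_N\int\sn{f\cdot(f\circ g)}_n^{2^n}\,d\beta_N(g).
\]
The $k$-th Host-Kra factor has a model in $\Ord_k$ by the structure theorem of Candela and Szegedy \cite{CS}. Conversely, members of $\Ord_k$ are measurably of order $k$ \cite[Section 2]{AJS}. Hence $\ZZ(\mu)$ is the $k$-th Host-Kra $\sigma$-algebra, that is,
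\begin{equation}\label{eq:HK}
\sn{f}_{k+1}=0\iff\E(f|\ZZ(\mu))=0.
\end{equation}

\begin{lem}\label{lem:CS}
Let $(X,\mu)$ be strictly ergodic and let $\gamma$ be an $\HK^{k+1}$-invariant probability measure on $X^{[k+1]}$. For all bounded Borel functions $f_v$,
\[
\gamma\Big(\bigotimes_vf_v\Big)=\gamma\Big(\bigotimes_v\E(f_v|\ZZ(\mu))\Big).
\]
\end{lem}

\begin{proof}
The marginals of $\gamma$ are invariant, hence equal to $\mu$. Fix a vertex $v$ and let $S_i$ be the action of $G$ on the coordinates $w$ with $w_i=v_i$. These actions commute and preserve $\gamma$. We claim that if each $F_i$ is $S_i$-invariant with $|F_i|\le1$, then for all bounded $f$ and $j\le k+1$,
\[
\Big|\int f(c_v)\,F_1\cdots F_j\,d\gamma\Big|\le\sn{f}_j .
\]
For $j=1$ this follows from the mean ergodic theorem. For $j>1$, Cauchy--Schwarz and the mean ergodic theorem for $S_j$ bound the square of the left side by
\[
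\lim_N\iint\big(f\cdot(f\circ g)\big)(c_v)\prod_{i<j}F_i\cdot(F_i\circ S_j^g)\,d\gamma\,d\beta_N(g).
\]
By induction and H\"older's inequality this is at most $\sn{f}_j^2$, which proves the claim.

Each coordinate $w\neq v$ is fixed by some $S_i$. So $\prod_{w\ne v}f_w(c_w)$ is a constant multiple of such a product $F_1\cdots F_{k+1}$. By \eqref{eq:HK} we may replace $f_v$ by its conditional expectation, one vertex at a time.
\end{proof}

For $G=\Z$, the continuity in the next lemma is that of the dual functions in \cite{HKM}.

\begin{lem}\label{lem:dual}
Let $Z\in\Ord_k$ and $m=m_Z$. Then $\Cu^{k+1}(Z)$ is strictly ergodic under $\HK^{k+1}$. For bounded Borel functions $\phi_v$, $v\ne\vec0$, there is $D\in C(Z)$ such that
\[
m^{[k+1]}\Big(\bigotimes_v\phi_v\Big)=m(\phi_{\vec0}\,D)
\]
for all bounded $\phi_{\vec0}$. If the $\phi_v$ are nonnegative, so is $D$.
\end{lem}

\begin{proof}
The countable abelian group $\HK^{k+1}$ acts on each coordinate of $Z^{[k+1]}$ through a surjection onto $G$, hence minimally and with order at most $k$. Example \ref{exa:ord} for this group shows that the orbit closure $\Cu^{k+1}(Z)$ is strictly ergodic and distal.

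Let $\sigma$ be a RIM for $c\mapsto c_{\vec0}$, so that $m^{[k+1]}=\int\sigma_z\,dm$. Put $D(z)=\int\prod_{v\ne\vec0}\phi_v(c_v)\,d\sigma_z(c)$. If $v\ne\vec0$, then $\sigma_z$ is invariant under the action of $G$ on a hyperface containing $v$ but not $\vec0$. So its $v$-th marginal is $m$, for every $z$. Approximating the $\phi_v$ boundedly in $L^1(m)$ by continuous functions therefore approximates $D$ uniformly by continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
(I)$\Rightarrow$(II). Since $\ZZ(\mu)=\WW$, Lemma \ref{lem:CS} shows that an invariant measure on $\Cu^{k+1}(X)$ is determined by its image on $\Cu^{k+1}(W)$. That image is unique by Lemma \ref{lem:dual}.

(II)$\Rightarrow$(I). Each ergodic $\mu$ is a marginal of $\mu^{[k+1]}$, so $X$ is uniquely ergodic. Let $Z=Z(\mu)$ and $m=m_Z$. Let $\lambda_0$ be the lift of $\mu$ to the graph of $\theta_\mu$. Its support $Y\subset X\times Z$ is minimal by (S2) and (D1). We show that every invariant measure $\lambda$ on $Y$ equals $\lambda_0$.

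Put $Qf=\E_\lambda(f|Z)$ and $Q_0f=\E_{\lambda_0}(f|Z)$. Disintegrating $\lambda$ and $\lambda_0$ over $Z$, we obtain an $\HK^{k+1}$-invariant probability measure $\gamma$ on $X^{[k+1]}$ with
\[
\gamma\Big(\bigotimes_vf_v\Big)=m^{[k+1]}\Big(Qf_{\vec0}\otimes\bigotimes_{v\ne\vec0}Q_0f_v\Big)=\lambda(f_{\vec0}\otimes D).
\]
Here $D\in C(Z)$ is given by Lemma \ref{lem:dual} for $\phi_v=Q_0f_v$. By Lemma \ref{lem:CS} we likewise have $\mu^{[k+1]}(\bigotimes_vf_v)=\lambda_0(f_{\vec0}\otimes D)$.

Suppose that the $f_v$ are continuous and nonnegative, and that $\bigotimes_vf_v$ vanishes on $\Cu^{k+1}(X)$. Then the continuous nonnegative function $f_{\vec0}\otimes D$ has $\lambda_0$-integral zero. It therefore vanishes on $Y$, and $\gamma(\bigotimes_vf_v)=0$. Hence $\gamma$ is carried by $\Cu^{k+1}(X)$, and (II) gives $\gamma=\mu^{[k+1]}$.

Now let $f\in C(X)$ and $\phi=Qf-Q_0f$. Taking $f_{\vec0}=f$ and $f_v=\phi\circ\theta_\mu$ for $v\ne\vec0$ gives $\sn{\phi\circ\theta_\mu}_{k+1}=0$. By \eqref{eq:HK}, $\phi=0$. Thus $\lambda=\lambda_0$.

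In particular $\lambda_0=\int\delta_x\times\sigma_x\,d\mu$ for a RIM $\sigma$ of $Y\to X$. So $\sigma_x=\delta_{\theta_\mu(x)}$ a.e., and by continuity every $\sigma_x$ is a point mass. Hence $\theta_\mu$ agrees a.e.\ with a topological factor map, and $\ZZ(\mu)=\WW$.
\end{proof}

\section{Topological Wiener-Wintner theorems.}\label{sec:WW}

In this section we prove Theorem \ref{B}, deduce Theorem \ref{A}, and then prove Theorem \ref{C}.

\begin{proof}[Proof of Theorem \ref{B}]
(I)$\Rightarrow$(II). Let $a(g)=h(gz)$ with $z\in Z\in\CC$. Let $\lambda$ be an ergodic stationary measure on $\OC(x_0,z)$, with first marginal $\mu$. Its image in $W\times Z$ is $m_J$, where $J=\OC(\pi x_0,z)\in\CC$. By Proposition \ref{prop:char} and (I),
\[
\lambda(f\otimes h)=\int f(x)\lambda_x(h)\,d\mu=\int F(\pi x)\lambda_x(h)\,d\mu=m_J(F\otimes h).
\]
This does not depend on $\lambda$. By Lemma \ref{lem:mean}(1) it is the uniform mean of $a(g)f(gx_0)$.

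(II)$\Rightarrow$(I). We find a member of $\CC$ which carries all the correlation of $f$ with $\CC$-weights, and show that it is a topological factor of $X$.

\smallskip
\emph{Step 1: an extremal pointed system.} Let $Z\in\CC$ and $z\in Z$. Every $\lambda\in\Pb(\OC(x_0,z))$ has second marginal $m_Z$. By (II) and Lemma \ref{lem:mean}(1), the numbers $\lambda(f\otimes h)$, $h\in C(Z)$, do not depend on $\lambda$. Hence neither does
\[
F_{Z,z}:=\E_\lambda(f|Z)\in L^\infty(m_Z).
\]
If $(Z',z')\to(Z,z)$ is a factor map in $\CC$ sending $z'$ to $z$, then $F_{Z,z}=\E(F_{Z',z'}|Z)$.

Choose $(Z_i,z_i)$ such that $\|F_{Z_i,z_i}\|_2$ tends to the supremum of all these norms. Let $v_0=(z_i)_i$, $V=\OC(v_0)\in\CC$ and $F=F_{V,v_0}$. Then $F$ attains the supremum. A conditional expectation preserves the $L^2$-norm of a function only if it fixes the function, so
\begin{equation}\label{eq:ext}
F_{Z,z}=F\circ q\quad\text{for every factor map $q:(Z,z)\to(V,v_0)$ in $\CC$}.
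\end{equation}
By Corollary \ref{cor:factor}, the $\sigma$-algebra generated by the functions $F\circ g$, $g\in G_0$, comes from a topological factor of $V$. The supremum is attained on this factor too, with the image of $v_0$ as base point. We replace $V$ by it. Then \eqref{eq:ext} still holds, and the translates of $F$ generate the Borel $\sigma$-algebra of $V$ modulo $m_V$. Put $Y=\OC(x_0,v_0)$.

\smallskip
\emph{Step 2: changing the base point.} We claim that if $(x,v)\in Y$ and $q:(Z,z)\to(V,v)$ is a factor map in $\CC$, then
\begin{equation}\label{eq:base}
\E_\lambda(f|Z)=F\circ q\quad\text{for every }\lambda\in\Pb(\OC(x,z)).
\end{equation}
Take a net with $g_i(x_0,v_0)\to(x,v)$ which converges to an element $p$ of the Ellis group of $Z$, and set $z'=p^{-1}z$. Then $g_i(x_0,z')\to(x,z)$, so $\lambda\in\Pb(\OC(x_0,z'))$. Both $g_iq(z')$ and $g_iv_0$ tend to $v$. As $V$ is distal, $q(z')=v_0$. Thus \eqref{eq:base} follows from \eqref{eq:ext} for $(Z,z')$.

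\smallskip
\emph{Step 3: $Y$ is a graph.} Suppose $(x,v_1),(x,v_2)\in Y$. Let $Z=\OC(v_1,v_2)\in\CC$, with coordinate projections $q_1,q_2$. Apply \eqref{eq:base} to both projections, with the same $\lambda\in\Pb(\OC(x,v_1,v_2))$. We get $F\circ q_1=F\circ q_2$ $m_Z$-a.e. By invariance the same holds for every translate of $F$. Hence $q_1^{-1}B=q_2^{-1}B$ modulo $m_Z$ for every Borel set $B\subset V$, and so $q_1=q_2$ a.e. Since $m_Z$ has full support, $v_1=v_2$.

The closed invariant set $Y$ projects onto $X$, because $x_0$ has a dense orbit. It is therefore the graph of a topological factor map $\pi_V:X\to V$.

\smallskip
\emph{Step 4: the conditional expectation.} Let $\mu\in\Pb(X)$ be ergodic. The map $\theta=(\pi_V,\theta_\mu)$ generates $\ZZ(\mu)$, and $Z=\supp\theta_*\mu$ lies in $\CC$. Let $q:Z\to V$ be the first projection and let $\lambda$ be the lift of $\mu$ to the graph of $\theta$. By (S2) there is $x$ with $\supp\lambda=\OC(x,\theta x)$. As $(x,q(\theta x))\in Y$, \eqref{eq:base} gives
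\[
\E_\mu(f|\ZZ(\mu))=F\circ q\circ\theta=F\circ\pi_V .
\]
Since $\pi_V$ factors through $\pi$, this is (I).

\smallskip
For the last assertion, a CF-$\CC$ system clearly satisfies (I) for every $f$. Conversely, suppose (I) holds for every $f\in C(X)$. Then $\mu(f)=m_W(F)$ for every ergodic $\mu$, so the stationary measure is unique. Moreover $\E_\mu(\cdot|\ZZ(\mu))$ maps a dense subspace of $L^2(\mu)$ into $L^2(\WW)$, so $\ZZ(\mu)=\WW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
All orbits are dense, so (I)$\Rightarrow$(II) follows from Theorem \ref{B}. The implication (II)$\Rightarrow$(III) is Baire's theorem.

Assume (III). Let $x_0\in X$, $f\in C(X)$, $z\in Z\in\CC$ and $h\in C(Z)$. By (D1) and (D2), $Y=\OC(x_0,z)$ is minimal and its projection to $X$ is open. By Lemma \ref{lem:cat}, the points $(x,z')\in Y$ with $x$ good form a nonmeagre set. At each of them $A_N(f\otimes h)$ converges, since $g\mapsto h(gz')$ is a $\CC$-weight. By the two parts of Lemma \ref{lem:mean}, $h(gz)f(gx_0)$ has a uniform mean. Theorem \ref{B} now gives (I).
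\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu$ be the stationary measure of $X$ and let $\CC$ be an admissible class containing $Z$. Note that $\E_\lambda(h|X)(x)=\lambda_x(h)$.

(II)$\Rightarrow$(I). The support $Y$ of an ergodic $\lambda$ is minimal and has a RIM $\sigma$ over $X$. By Lemma \ref{lem:mean}(2), $\lambda$ and $\int\delta_x\times\sigma_x\,d\mu$ give the same integral to $f\otimes h$ for every $f\in C(X)$. So $\lambda_x(h)$ agrees a.e.\ with the continuous function $\sigma_x(h)$.

(I)$\Rightarrow$(II). Let $Y$ be an orbit closure in $X\times Z$ and let $J\in\CC$ be its image in $W\times Z$. Let $\lambda\in\Pb(Y)$ be ergodic and let $u\in C(X)$ be a version of $\lambda_x(h)$.

Let $R\subset X\times\Prob(Z)$ be the support of the image of $\mu$ under $x\mapsto(x,\lambda_x)$. This system projects onto $X$ and, by Proposition \ref{prop:char}, onto a system $V\subset\Prob(Z)$ in $\CC$. By continuity $u(x)=\tau(h)$ for all $(x,\tau)\in R$. So the translates of $u$ and the translates of $\tau\mapsto\tau(h)$ generate the same closed unital $*$-subalgebra of $C(R)$. Its spectrum is a factor of both $X$ and $V$, hence lies in $\CC$. Consequently $u=\tilde u\circ\pi$ with $\tilde u\in C(W)$.

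The image of $\lambda$ in $W\times Z$ is $m_J$, so $\tilde u=\E_{m_J}(h|W)$. Thus $u$ depends only on $Y$, and so does $\lambda(f\otimes h)=\mu(fu)$. Lemma \ref{lem:mean}(1) gives (II).
\end{proof}

\section{Polynomial weights.}\label{sec:poly}

In this section we prove Theorem \ref{D}. From here on $G=\Z$, the averages are Ces\`aro averages, $k\ge1$ and $\CC=\Nil_k$.

Let $P_m$ be the compact group of sequences $z\in(\Sone)^\Z$ with $\Delta_m^{k+1}z=1$, where $\Delta_mz(n)=z(n+m)\overline{z(n)}$. Let $S$ be the shift and $h(z)=z(0)$. The group $P_1$ consists of the sequences $e(p(n))$ with $\deg p\le k$. A member of $P_m$ has this form on each residue class modulo $m$, so it is a finite linear combination of members of $P_1$. In particular it is read off an orbit in a $k$-step nilsystem. Hence every orbit closure in $P_m$ belongs to $\Nil_k$.

\begin{lem}\label{lem:poly}
Let $\lambda$ be an ergodic invariant measure on $X\times P_1$ with first marginal $\mu$, and let $\varphi=\E_\lambda(h|X)$. Then there are $m\ge1$ and a measurable $u:X\to\Sone$ such that, $\mu$-a.e.,
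\[
\varphi=|\varphi|u,\qquad|\varphi|\circ T^m=|\varphi|,\qquad\Delta_m^{k+1}u=1.
\]
\end{lem}

\begin{proof}
We may assume $\varphi\ne0$. Let $H\cong\T^k$ be the quotient of $P_1$ by the constants, written additively. Let $[z]$ and $\bar\lambda_x$ be the images in $H$ of $z$ and $\lambda_x$. Let $H_j$ be the image of the phases of degree at most $j$. Then $H_0=0$, $H_k=H$, and $S$ acts trivially on $H_j/H_{j-1}$.

By invariance, for every $N$,
\[
0<\|\varphi\|_2^2=\iiint\frac1N\sum_{n=1}^Nz(n)\overline{z'(n)}\,d\lambda_x(z)\,d\lambda_x(z')\,d\mu(x).
\]
By Weyl's theorem the integrand tends to $0$ unless $[z]-[z']$ lies in the torsion subgroup of $H$, which is countable. So $\bar\lambda_x$ has atoms for a set of $x$ of positive measure. The function $(x,z)\mapsto\bar\lambda_x(\{[z]\})$ is invariant, hence a.e.\ equal to a positive constant. Thus for some $r\in\N$ and a.e.\ $x$, the measure $\bar\lambda_x$ is uniform on a set $D_x$ of $r$ points.

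For $d\in D_x$ put $s(x,d)=rd-\sum_{d'\in D_x}d'$. Then
\[
s(Tx,Sd)=Ss(x,d)\qquad\text{and}\qquad\sum_{d\in D_x}s(x,d)=0 .
\]
We show by downward induction on $j$ that $r^{k-j}s\in H_j$ a.e. This is trivial for $j=k$. If it holds for some $j\ge1$, then the class of $r^{k-j}s$ in $H_j/H_{j-1}$ is an invariant function, hence a constant $c$. Summing over $D_x$ gives $rc=0$, so $r^{k-j+1}s\in H_{j-1}$.

It follows that $r^ks=0$, and so $r^{k+1}(d-d')=0$ for $d,d'\in D_x$. The finitely many elements of $H$ annihilated by $r^{k+1}$ consist of sequences with a common period $m$. Hence $\Delta_mz(0)$ is $\lambda$-a.e.\ equal to a function $v(x)$ of $x$ alone. By invariance $\Delta_mz(n)=v(T^nx)$ a.e.\ for all $n$, so $\Delta_m^kv=1$. Moreover
\[
\varphi(T^mx)=\int z(m)\,d\lambda_x(z)=v(x)\varphi(x).
\]
Take $u=\varphi/|\varphi|$ on the $T^m$-invariant set $\{\varphi\ne0\}$, and $u=1$ elsewhere.
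\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(I)$\Rightarrow$(II). Let $Z\subset P_1$ be the orbit closure of the sequence $e(p(n))$, and let $\lambda$ be an ergodic measure on $X\times Z$. In the notation of Lemma \ref{lem:poly}, both $u$ and $\exp(i|\varphi|)$ have continuous versions by (I). As $0\le|\varphi|\le1$, so do $|\varphi|$ and $\varphi$. Theorem \ref{C} gives the convergence.

(II)$\Rightarrow$(I). The case $p=0$ and Lemma \ref{lem:mean}(2) give a unique invariant measure $\mu$. Suppose $\Delta_m^{k+1}u=1$. Then $\theta(x)=(u(T^nx))_{n\in\Z}$ is a measurable equivariant map to $P_m$, and $Z=\supp\theta_*\mu$ lies in $\Nil_k$. Every $z\in Z$ is a linear combination of members of $P_1$, so condition (II) of Theorem \ref{C} holds for $(Z,h)$. For the lift $\lambda$ of $\mu$ to the graph of $\theta$ we have $\E_\lambda(h|X)=u$. So $u$ has a continuous version.
\end{proof}

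\section{Two counterexamples.}\label{sec:ex}

\subsection{Ces\`aro averages without minimality.}
The following shows that uniform means cannot be replaced by Ces\`aro limits in Theorem \ref{B}, even if these are assumed to exist at every point.

\begin{thm}\label{thm:nonborel}
Let $k\ge1$.
\begin{enumerate}[\upshape(1)]
\item There is a uniquely ergodic subshift with a dense orbit, all of whose points are good, which is not CF-$\Nil_k$.
\item The set of $x\in\{\pm1\}^\Z$ such that $\OC(x)$ is uniquely ergodic and consists of good points is not Borel.
\end{enumerate}
\end{thm}

\begin{proof}
For $E\subset\Z$ let $x_E(n)=(-1)^n(1-2\cdot1_E(n))$ and $\partial E=E\,\triangle\,(E+1)$. The points of $\OC(x_E)$ have the form $\pm x_{E'}$ with $E'$ a limit of translates of $E$, and each such $E'$ occurs. Suppose that $\partial E$ has upper Banach density zero. Then so does every $\partial E'$, and the only invariant measure on $\OC(x_E)$ is carried by the periodic orbit $\{\pm x_\emptyset\}$.

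We claim that $x=\pm x_{E'}$ is good if and only if $E'\cap\N$ has a density. For necessity take $a(n)=(-1)^n$ and $f(x)=x(0)$. For sufficiency we may assume that $f$ depends on finitely many coordinates. Then $f(T^nx)=c_0+c_1x(n)$ outside a set of density zero, for some constants $c_0,c_1$. If $a$ is a $k$-step nilsequence, then so is $b(n)=(-1)^na(n)$, and both have uniform means. Let $L$ be that of $b$. Cut $[1,N]$ into intervals of a fixed large length. All but $o(N)$ of them miss $\partial E'$, and it follows that $\frac1N\sum_{n\le N}1_{E'}(n)(b(n)-L)\to0$. This proves the claim.

(1) Take $E=\N$. Each $E'$ has at most one boundary point, so all points are good. The even shifts of $x_E$ tend to $x_\emptyset$ in one direction and to $-x_\emptyset$ in the other. The minimal factor $W$ is an image of $\{\pm x_\emptyset\}$, so $T^2$ acts trivially on it, and therefore $\pi(x_\emptyset)=\pi(x_E)=\pi(-x_\emptyset)$. Thus $W$ is a point, whereas $Z(\mu)$ has two points.

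(2) For a finite or infinite binary word $w$ let
\[
E_w=\bigcup_{j:\,w(j)=1}[4^j,2\cdot4^j).
\]
If $w(j)=1$, the proportion of $E_w$ is at most $1/3$ in $[0,4^j)$ and at least $1/2$ in $[0,2\cdot4^j)$. So for $w\in\{0,1\}^\N$, the set $E_w$ has a density exactly when $w$ lies in the set $Q$ of eventually zero sequences.

List the nonempty finite words as $w_1,w_2,\dots$ by nondecreasing length. For nonempty compact $K\subset\{0,1\}^\N$ put
\[
E(K)=\bigcup\{10^i+E_{w_i}:\ w_i\text{ is a prefix of a member of }K\}.
\]
The map $K\mapsto x_{E(K)}$ is continuous for the Vietoris topology. As $E_{w_i}\subset[0,2\cdot4^i)$, the set $E(K)$ has density zero. Its boundary lies in $\{10^i+2^l:0\le l\le2i+1\}$, which has $O(\log^2M)$ points in any interval of length $M$.

Consider a limit $E'$ of translates $E(K)-n_s$. After passing to a subsequence, one of three cases occurs.
\begin{itemize}
\item $n_s$ is constant. Then $E'$ has density zero.
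\item $n_s-10^{i_s}$ is constant, with $i_s\to\infty$. Then $E'$ is empty or a translate of $E_w$ with $w\in K$. Every $w\in K$ arises in this way.
\item The distance from $n_s$ to the powers of $10$ tends to infinity. Then $E'$ has at most one boundary point.
\end{itemize}
So $\OC(x_{E(K)})$ is always uniquely ergodic, and all its points are good if and only if $K\subset Q$. By Hurewicz's theorem \cite[Section 27.B]{Kec}, the set $\{K:K\subset Q\}$ is not Borel.
\end{proof}

\subsection{A single weight.}
In Theorem \ref{C} the whole orbit closure of the weight has to be tested.

\begin{prop}\label{prop:single}
There are a strictly ergodic $(X,T)$, a minimal $2$-step nilsystem $(Z,S)$, $h\in C(Z)$ and $z_0\in Z$ such that \eqref{eq:Z} converges for $a(n)=h(S^nz_0)$ and all $f\in C(X)$, $x\in X$, but the conditions of Theorem \ref{C} fail.
\end{prop}

\begin{proof}
Furstenberg \cite{Fur61} constructed an irrational $\alpha$ and a Borel function $\psi:\T\to\Sone$ with no continuous version, such that $\psi(s+\alpha)/\psi(s)$ agrees a.e.\ with a continuous function $\phi(s)$. Translate both functions by a typical point. We may then assume that the identity holds on $\Z\alpha$ and, by Birkhoff's theorem, that $\frac1N\sum_{n\le N}\psi(n\alpha)e(jn\alpha)$ converges for every $j\in\Z$.

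On $X=Z=\T\times\Sone$ let
\[
T(s,y)=(s+\alpha,e(s)\phi(s)y),\qquad S(s',w)=(s'+\alpha,e(s')w),
\]
and put $h(s',w)=\bar w$, $z_0=(0,1)$ and $u(s,y)=y/\psi(s)$. Over a conull invariant set of $s$, the map $(s,y)\mapsto(s,u)$ conjugates $T$ to the strictly ergodic map $S$. So Haar measure is the only $T$-invariant measure, and $T$ is strictly ergodic. The graph joining $\lambda$ of this conjugacy has $\E_\lambda(h|X)=\bar u$, which has no continuous version.

It remains to prove convergence at $x=(s_0,y_0)$ for $f(s,y)=e(js)y^l$, where $j,l\in\Z$. On $\OC(x,z_0)$ we have $s-s'=s_0$. For any invariant measure on this set, $\eta=\E(u^l\bar w\,|\,s)$ therefore satisfies
\[
\eta(s+\alpha)=e\big((l-1)s+s_0\big)\eta(s).
\]
Comparing Fourier coefficients gives $\eta=0$, unless $l=1$ and $s_0\in\Z\alpha$. Outside this case $f\otimes h$ has integral zero for every invariant measure, so the averages tend to $0$. If $l=1$ and $s_0=r\alpha$, then $a(n)f(T^nx)$ is a constant multiple of $e((j+r)n\alpha)\,\psi((n+r)\alpha)$, whose averages converge by the choice of $\psi$.
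\end{proof}

\end{document}
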